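\documentclass{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}

\newcommand{\norme}[1]{\left\Vert #1\right\Vert}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\n}{\mathbf{n}}

\begin{document}

\title{Stability of the Generalized Voronoi Covariance Measure using Truncated Distance Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Voronoi Covariance Measure (VCM) of a distance-like function $\delta$ is a tensor-valued measure from which normals and curvatures can be estimated. Cuel, Lachaud, M\'erigot and Thibert showed that it differs from the VCM of a compact set $K$ by $O(\varepsilon^{1/2})$ when $\delta$ is $\varepsilon$-close to the distance to $K$. In this article, we give a short and self-contained proof of their theorem, with an explicit constant and for any pair of distance-like functions. We truncate $\delta$, which removes every boundary term, and then integrate the tangent inequality for concave functions. We also observe that the original statement needs an upper bound on $\varepsilon$, and we find the optimal growth rate for large $\varepsilon$.
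\end{abstract}

\section{Introduction}
When a surface is known only through a point cloud, its normals can be read from the shape of the Voronoi cells of the points \cite{poles}. The Voronoi Covariance Measure of M\'erigot, Ovsjanikov and Guibas \cite{vcm} turns this observation into an estimator which is stable under Hausdorff noise. In order to handle outliers as well, Cuel, Lachaud, M\'erigot and Thibert \cite{gvcm} defined a VCM $\V_{\delta,R}$ for every function $\delta$ which is distance-like in the sense of \cite{dist-measure}. The guarantees for their estimators come from their main result \cite[Theorem~2.1]{gvcm}, which compares $\delta$ with the distance function $d_K$ of a compact set $K\subset\bbR^d$:
\begin{equation}\label{eq:original}
\norme{\V_{\delta,R}(\chi)-\V_{d_K,R}(\chi)}_\op\leq C_1\norme{\chi}_\BL\,\varepsilon^{1/2},
\qquad \varepsilon=\norme{\delta-d_K}_\infty,
\end{equation}
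with $C_1=C_1(R,d,\diam(K))$. Our aim is to prove this estimate by elementary means.

\paragraph{Earlier stability proofs}
The two tensors in \eqref{eq:original} are integrals over different domains, $\{\delta\leq R\}$ and $\{d_K\leq R\}$. In \cite{gvcm}, following \cite{vcm}, the authors split these domains into a common part and a thin shell, and they call on two results of Chazal, Cohen-Steiner and M\'erigot \cite{boundary}. The first one \cite[Theorem~3.5]{boundary} is an $\LL^1$ estimate for gradients of convex functions on a domain with rectifiable boundary, and is proved by integral geometry. The second one \cite[Proposition~4.2]{boundary} shows that the level sets of $d_K$ are rectifiable and bounds their area. It controls the boundary term in the first result and, through the coarea formula, the volume of the shell. Hug, Kiderlen and Svane \cite{hks} adapted the proof of \cite{vcm} to tensors of any rank.

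Other approaches to these two ingredients are known. Gradient estimates have been obtained from the size of the medial axis, with a smaller exponent \cite{medial}, in a refined form from the one-dimensional case \cite{dm}, and by smoothing and integration by parts (see for instance the appendix of \cite{ruan}). The volume of a shell can be bounded by Kneser's dilation inequality \cite{kneser}. Each of these replaces one ingredient and leaves the splitting of the domain in place.

\paragraph{Truncated distance functions}
We do not split the domain. The integrand of the VCM vanishes wherever the gradient of $\delta^2$ does. Restricting the integral to $\{\delta\leq R\}$ is therefore the same as replacing $\delta$ by $\min(\delta,R)$ and integrating over the whole space. The square of this truncated function is still semiconcave, and it is now constant outside a compact set. There is no shell left, and the gradient estimate follows in a few lines from the translation invariance of the Lebesgue measure.

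We have not seen this use of truncation in earlier work on the VCM. The other ideas are classical. It is standard that minima preserve semiconcavity \cite{cs}. Comparing a derivative with a difference quotient, whose step is the square root of a uniform norm, is the idea behind Landau's inequality \cite{landau}. The pointwise bound on the integrand in Section~\ref{subsection:proof} is the same as in \cite{gvcm}.

\paragraph{Contributions}
\begin{itemize}
\item We prove the stability of the $\delta$-VCM (Theorem~\ref{thm:main}) without geometric measure theory, second derivatives or smoothing. The constant is explicit, and neither of the two functions has to be the distance to a set.
\item We correct the range of validity of \eqref{eq:original}. In \cite{gvcm}, it is proved for $\varepsilon<R/2$ and the remaining case is declared trivial. In fact, the inequality is false when $\varepsilon$ is allowed to be arbitrarily large. Theorem~\ref{thm:main} gives it on every bounded range of $\varepsilon$. It also gives a bound for all $\varepsilon$, whose growth as $\varepsilon\to\infty$ is optimal (Proposition~\ref{prop:large}).
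\end{itemize}

\paragraph{Notation}
We write $\langle\cdot,\cdot\rangle$ and $\norme{\cdot}$ for the Euclidean scalar product and norm, and $e_1,\dots,e_d$ for the canonical basis of $\bbR^d$. The matrix $a\otimes b=(a_ib_j)_{ij}$ has operator norm $\norme{a\otimes b}_\op=\norme{a}\norme{b}$. The Lebesgue measure of a set $E$ is $|E|$, and the closed ball $\bbB(x,r)$ has measure $\kappa_dr^d$. For a bounded Lipschitz function we put $\norme{\chi}_\BL=\norme{\chi}_\infty+\Lip(\chi)$. A radius $R>0$ is fixed throughout.

\section{$\delta$-Voronoi Covariance Measure}
This section contains the definitions, the stability theorem and its complete proof. From convex analysis we only need that a concave function on $\bbR^d$ is locally Lipschitz, is differentiable almost everywhere, and lies below its tangent planes.

\subsection{Definition of the $\delta$-VCM}
The two definitions below are those of \cite{gvcm}.

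\begin{definition}[Distance-like function]
We say that $\delta:\bbR^d\to\bbR^+$ is \emph{distance-like} when $\delta^2-\norme{\cdot}^2$ is concave and $\delta(x)\to\infty$ as $\norme{x}\to\infty$.
\end{definition}

For such a function, the set $\delta^R:=\{\delta\leq R\}$ is compact, and $\n_\delta:=\frac12\nabla\delta^2$ exists almost everywhere. The distance $d_K$ to a non-empty compact set $K$ is distance-like, because $d_K^2(x)-\norme{x}^2=\min_{p\in K}(\norme{p}^2-2\langle x,p\rangle)$ is a minimum of affine functions.

\begin{definition}[$\delta$-VCM]
The \emph{$\delta$-VCM} assigns to a bounded Borel function $\chi:\bbR^d\to\bbR$, called a probe function, the matrix
\[
\V_{\delta,R}(\chi):=\int_{\delta^R}\chi\big(x-\n_\delta(x)\big)\ \n_\delta(x)\otimes\n_\delta(x)\dx .
\]
\end{definition}

\subsection{Stability of the $\delta$-VCM}
We state the theorem for two arbitrary distance-like functions. Its second part is the estimate of \cite{gvcm}.

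\begin{theorem}\label{thm:main}
Let $\delta$ and $\delta'$ be distance-like, and let $\varepsilon=\norme{\delta-\delta'}_\infty$. Every bounded Lipschitz function $\chi:\bbR^d\to\bbR$ satisfies
\begin{equation}\label{eq:main}
\norme{\V_{\delta,R}(\chi)-\V_{\delta',R}(\chi)}_\op
\leq 2d\,(R^2+2R)\,\big|\delta^R\cup\delta'^R\big|\,\norme{\chi}_\BL\,\min\big(\sqrt{2R\varepsilon},R\big).
\end{equation}
In particular, if $\delta'=d_K$ for a compact set $K$ and if $\varepsilon\leq\varepsilon_0$, then \eqref{eq:original} holds with
\[
C_1=2d\,(R^2+2R)\,\sqrt{2R}\ \kappa_d\,(\diam(K)+R+\varepsilon_0)^d .
\]
\end{theorem}

\begin{remark}
The threshold $\varepsilon_0$ is arbitrary. With $\varepsilon_0=R$, or any fixed multiple of $R+\diam(K)$, the constant $C_1$ is a function of $R$, $d$ and $\diam(K)$ alone. Section~\ref{section:large} shows that some threshold is necessary.
\end{remark}

\subsection{Gradients of truncated distance-like functions}
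We call \emph{truncation} of a distance-like function $\delta$ the function
\[
u:=\tfrac12\min(\delta^2-R^2,\,0).
\]
It takes its values in $[-R^2/2,0]$. It is locally Lipschitz and vanishes outside the compact set $\delta^R$, so it is Lipschitz.

\begin{lemma}\label{lemma:truncation}
At almost every point $x$ of $\bbR^d$, the truncation $u$ of $\delta$ satisfies
\begin{itemize}
\item[(i)] $\nabla u(x)=\n_\delta(x)$ if $x\in\delta^R$, and $\nabla u(x)=0$ otherwise;
\item[(ii)] $u(x+z)\leq u(x)+\langle\nabla u(x),z\rangle+\frac12\norme{z}^2$ for all $z\in\bbR^d$;
\item[(iii)] $\norme{\nabla u(x)}\leq R$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $u=\min(g,0)$ with $g=\frac12(\delta^2-R^2)$. The functions $g-\frac12\norme{\cdot}^2$ and $-\frac12\norme{\cdot}^2$ are concave, hence so is their minimum $u-\frac12\norme{\cdot}^2$. Let $x$ be a point at which both $u$ and $g$ are differentiable.

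The functions $u-g$ and $u$ are non-positive. The first one vanishes at $x$ if $x\in\delta^R$, and the second one does otherwise. Since a gradient is zero at a maximum, we get (i). Item (ii) says that $u-\frac12\norme{\cdot}^2$ lies below its tangent plane at $x$. With $z=-\nabla u(x)$, it gives $\frac12\norme{\nabla u(x)}^2\leq u(x)-u(x+z)\leq\frac12R^2$, which is (iii).
\end{proof}

The stability of gradients is obtained by integrating (ii).

\begin{lemma}\label{lemma:gradient}
Let $u$ and $v$ be the truncations of $\delta$ and $\delta'$, and let $E=\delta^R\cup\delta'^R$. If $h>0$ is such that $\norme{u-v}_\infty\leq h^2/2$, then
\[
\int_E\norme{\nabla u-\nabla v}\dx\leq 2d\,|E|\,h .
\]
\end{lemma}

\begin{proof}
Fix $i\in\{1,\dots,d\}$. By Lemma~\ref{lemma:truncation}(ii), the remainder
\[
\rho_u(x):=u(x)+h\,\partial_iu(x)+\tfrac12h^2-u(x+he_i)
\]
is non-negative almost everywhere. The function $u$ is Lipschitz and vanishes outside the compact set $E$, so integrating along lines parallel to $e_i$ gives $\int_E\partial_iu=\int_{\bbR^d}\partial_iu=0$. Since $u\leq0$, we also have $\int_Eu(x+he_i)\dx\geq\int_{\bbR^d}u=\int_Eu$. Therefore
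\[
\int_E\rho_u\dx\leq\tfrac12h^2|E|,
\]
and the same holds for the remainder $\rho_v$ of $v$. Put $w=u-v$. Subtracting the two remainders, we find that almost everywhere
\[
h\,|\partial_iw(x)|=\big|\rho_u(x)-\rho_v(x)+w(x+he_i)-w(x)\big|\leq\rho_u(x)+\rho_v(x)+h^2 .
\]
Integration over $E$ yields $\int_E|\partial_iw|\dx\leq2|E|h$, and we sum over $i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsection:proof}
We may assume that $\varepsilon>0$. Let $u$, $v$ and $E$ be as in Lemma~\ref{lemma:gradient}, and put $F_x(a):=\chi(x-a)\,a\otimes a$. Since $F_x(0)=0$, Lemma~\ref{lemma:truncation}(i) shows that both tensors are integrals over the same set:
\[
\V_{\delta,R}(\chi)-\V_{\delta',R}(\chi)=\int_E\big[F_x(\nabla u(x))-F_x(\nabla v(x))\big]\dx .
\]
For vectors $a,b$ of norm at most $R$, the matrix
\[
F_x(a)-F_x(b)=\chi(x-a)\big[a\otimes(a-b)+(a-b)\otimes b\big]+\big[\chi(x-a)-\chi(x-b)\big]\,b\otimes b
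\]
has operator norm at most $(2R+R^2)\norme{\chi}_\BL\norme{a-b}$. By Lemma~\ref{lemma:truncation}(iii), it follows that
\[
\norme{\V_{\delta,R}(\chi)-\V_{\delta',R}(\chi)}_\op\leq(R^2+2R)\norme{\chi}_\BL\int_E\norme{\nabla u-\nabla v}\dx .
\]
The map $t\mapsto\frac12\min(t^2-R^2,0)$ is $R$-Lipschitz with values in $[-R^2/2,0]$, so that $\norme{u-v}_\infty\leq\min(R\varepsilon,R^2/2)$. Lemma~\ref{lemma:gradient} thus applies with $h=\min(\sqrt{2R\varepsilon},R)$, and this proves \eqref{eq:main}.

Finally, if $\delta'=d_K$, then $d_K\leq R+\varepsilon$ on $E$. Hence $E$ lies in the ball of radius $\diam(K)+R+\varepsilon$ around any point of $K$, and
\begin{equation}\label{eq:volume}
|E|\leq\kappa_d\,(\diam(K)+R+\varepsilon)^d .
\end{equation}
This gives the stated value of $C_1$. \qed

\section{VCM under large perturbations}\label{section:large}
The proof of the stability theorem is complete, and we now explain why it involves a threshold $\varepsilon_0$. For $\varepsilon\geq R/2$, the argument of \cite{gvcm} assumes that $\V_{\delta,R}(\chi)$ can be bounded in terms of $R$, $d$ and $\diam(K)$ when $\norme{\chi}_\BL\leq 1$. These quantities do not control the volume of $\delta^R$, and the correct statement for unrestricted $\varepsilon$ is the following.

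\begin{proposition}\label{prop:large}
Let $K$ be compact, let $\delta$ be distance-like and let $\varepsilon=\norme{\delta-d_K}_\infty$ be finite. Every bounded Lipschitz function $\chi$ satisfies
\[
\norme{\V_{\delta,R}(\chi)-\V_{d_K,R}(\chi)}_\op\leq C_2\norme{\chi}_\BL\max(\varepsilon^{1/2},\varepsilon^d),
\]
with $C_2=C_2(R,d,\diam(K))$. For every $d\geq1$ and $R>0$, the exponent $d$ cannot be lowered, even when $K$ is a point and $\chi$ is non-negative with compact support. In particular, \eqref{eq:original} does not hold uniformly over all $\varepsilon$.
\end{proposition}

\begin{proof}
By \eqref{eq:volume}, we have $|E|\leq\kappa_d(\diam(K)+R+1)^d\max(1,\varepsilon^d)$. We insert this in \eqref{eq:main}, and we bound the minimum by $\sqrt{2R\varepsilon}$ if $\varepsilon\leq1$ and by $R$ otherwise. This proves the inequality.

For the lower bound, let $N\geq1$ be an integer and take
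\[
K=\{0\},\qquad P=\{0,3R,\dots,3RN\}^d,\qquad\delta=d_P,\qquad\chi=\max(1-d_P,0).
\]
Then $\varepsilon=\max_{p\in P}\norme{p}=3RN\sqrt d$, $\norme{\chi}_\BL\leq2$, and $\chi=1$ on $P$. The set $\delta^R$ is the disjoint union of the balls $\bbB(p,R)$, $p\in P$, and $\n_\delta(x)=x-p$ on $\bbB(p,R)$. Setting $M=\int_{\bbB(0,R)}x\otimes x\dx\neq0$, we get $\V_{\delta,R}(\chi)=(N+1)^dM$ and $\V_{d_K,R}(\chi)=M$. Thus
\[
\norme{\V_{\delta,R}(\chi)-\V_{d_K,R}(\chi)}_\op\geq N^d\norme{M}_\op=\frac{\norme{M}_\op}{(3R\sqrt d)^d}\ \varepsilon^d,
\]
and $\varepsilon\to\infty$ as $N\to\infty$.
\end{proof}

\begin{remark}
This correction does not affect the localized probe functions used for normal estimation. Suppose that $\chi$ vanishes outside a ball $\bbB(y,r)$. By Lemma~\ref{lemma:truncation}, the integrand of any $\delta$-VCM vanishes almost everywhere outside $\bbB(y,r+R)$, so that $\norme{\V_{\delta,R}(\chi)}_\op\leq\kappa_d(r+R)^dR^2\norme{\chi}_\infty$. Using this bound for $\varepsilon>R$ and Theorem~\ref{thm:main} for $\varepsilon\leq R$, we obtain \eqref{eq:original} for all $\varepsilon$, with a constant that also depends on $r$.
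\end{remark}

\end{document}
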